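\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\SStar}{\mathrm{SStar}}
\newcommand{\FStar}{\mathrm{FStar}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\SmStar}{\mathrm{(S)Star}}
\newcommand{\hiSpec}{\mathrm{Spec_{hi}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
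\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}

\title[Isomorphic sets of semistar operations]{Isomorphisms between the sets of semistar operations of Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when two Pr\"ufer domains have order-isomorphic sets of semistar operations. Every such isomorphism restricts to the trees formed by the operations of the valuation overrings and, outside finitely many branches, it matches the prime ideals and preserves idempotency. Conversely, every isomorphism of trees with this property extends, provided that the maximal spectra are Noetherian and the value groups are countable outside finitely many branches. In particular, Spirito's sufficient condition for semilocal domains is also necessary. Neither hypothesis can be dropped, and without either one the problem has instances that are independent of ZFC; one of them is a pair of countable almost Dedekind domains.
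\end{abstract}

\maketitle

\section{Introduction}
Semistar operations were introduced by Okabe and Matsuda \cite{OM} as an extension of the classical star operations \cite[\S32]{Gilmer}. Those on a fixed domain $D$ form a complete lattice $\SStar(D)$. Two questions arise: which data on $D$ determine this lattice, and which data can be read back from it?

The first question has been answered for some Pr\"ufer domains. Elliott proved that, for a Dedekind domain, $\SStar(D)$ is determined by the cardinality of $\Max(D)$, and asked whether the converse holds \cite[Theorem 1.3 and Problem 4.7]{Elliott}. Building on work of Houston, Mimouni and Park \cite{HMP}, Spirito proved that, for a semilocal Pr\"ufer domain, $\SStar(D)$ is determined by the tree $\hiSpec(D)$ of the branching points of the spectrum, together with the chains $\FStar(Z(P))$ of fractional star operations on the valuation domains attached to its edges \cite[Theorem 4.3]{Spirito}. Beyond the semilocal case, he obtained isomorphism theorems for the \emph{stable} operations: for instance, if the spectrum is countable, these depend only on its topology and on which primes are locally principal \cite[Section 6]{Radical}.

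Here we treat both questions for the whole lattice, without assuming semilocality. For an arbitrary Pr\"ufer domain, we recover from $\SStar(D)$ the tree of the semistar operations of the valuation overrings. This gives the converse of Spirito's theorem and answers Elliott's question (Corollary \ref{cor:converse}). We then find a second necessary condition, invisible in the semilocal case: outside finitely many branches, an isomorphism must match the prime ideals and preserve their idempotency (Theorem \ref{teor:necessary}). Our main result, Theorem \ref{teor:main}, says that the two conditions together are also sufficient when the maximal spectra are Noetherian and the value groups are countable outside finitely many branches. This class contains all semilocal Pr\"ufer domains, all Dedekind domains, and all countable Pr\"ufer domains that have finite character or Noetherian spectrum.

We do not classify the lattices of all Pr\"ufer domains, and the last section explains the obstacle. If either hypothesis of Theorem \ref{teor:main} is removed, the statement becomes false, even for one-dimensional domains with homeomorphic spectra. Moreover, in both cases there are pairs of domains for which the existence of an isomorphism is independent of ZFC (Theorems \ref{teor:uncountable} and \ref{teor:almded}).

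\section{Notation and preliminaries}
All domains are Pr\"ufer domains that are not fields. We write $K$ for the quotient field of $D$ and $\F(D)$ for the set of nonzero $D$-submodules of $K$, which we simply call \emph{modules}. A \emph{multiple} of $I$ is a module $xI$, and $I_P:=ID_P$. A nonzero prime $P$ is idempotent if and only if $PD_P$ is not principal. ``Almost all'' means ``all but finitely many''.

\subsection{Closed families}
A \emph{semistar operation} is a closure operation on $\F(D)$ that commutes with multiplication by the nonzero elements of $K$. Using nonzero fractional ideals instead of modules, we get the \emph{fractional star operations}. These form the posets $\SStar(D)$ and $\FStar(D)$, and the operations that fix $D$ form the subposets $\SmStar(D)$ and $\Star(D)$, respectively.

As in \cite[Section 2]{Elliott}, we replace a semistar operation by its closed modules. A \emph{closed family} is a subset of $\F(D)$ that contains $K$ and is closed under multiples and nonzero intersections. Under inclusion, the closed families form a complete lattice $\LL(D)$, dual to $\SStar(D)$. Thus, isomorphisms $\SStar(D_1)\to\SStar(D_2)$ are the same as isomorphisms $\LL(D_1)\to\LL(D_2)$.

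Let $I^c$ be the least member of $c\in\LL(D)$ containing $I$, and let $\gen{\JJ}$ be the closed family generated by $\JJ\subseteq\F(D)$. Then
\[
I^{\bigvee c_\lambda}=\bigcap_\lambda I^{c_\lambda},\qquad I^{\gen{\JJ}}=\bigcap\{xJ\mid J\in\JJ,\ I\subseteq xJ\},
\]
where an empty intersection is $K$. If $g$ is an invertible fractional ideal, then $gJ=(J:g^{-1})\in\gen{J}$.

A \emph{correspondence} between two sets is a relation in which each element of either set is related to some element of the other.

\begin{lemma}\label{lemma:corr}
Let $\sim$ be a correspondence between $\F(D_1)$ and $\F(D_2)$. Suppose that, whenever $I\sim I'$ and $J_\lambda\sim J'_\lambda$ for all $\lambda$, we have $I\in\gen{\{J_\lambda\}}$ if and only if $I'\in\gen{\{J'_\lambda\}}$. Then there is an isomorphism $\Phi:\LL(D_1)\to\LL(D_2)$ such that, for $I\sim I'$, we have $I\in c$ if and only if $I'\in\Phi(c)$.
\end{lemma}
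\begin{proof}
Let $\Phi(c)$ be the set of modules related to some member of $c$. For $I\sim I'$, the hypothesis says that $I\in c$ if and only if $I'\in\gen{\Phi(c)}$. Hence $\Phi(c)$ is a closed family with the stated property, and the symmetric construction gives the inverse of $\Phi$.
\end{proof}

\subsection{Valuation overrings}\label{sect:val}
For $P\in\Spec(D)$, put $d_P:=\F(D_P)$ and $v_P:=\gen{D_P}$. These correspond to the identity and to the $v$-operation of $D_P$. We use the following standard facts on valuation domains (see \cite[\S34]{Gilmer} and \cite[Section 6]{Spirito}).
\begin{itemize}
\item $v_P\neq d_P$ if and only if $P$ is nonzero and idempotent. In this case $d_P\setminus v_P$ consists of the modules $xPD_P$, and $(xPD_P)^{v_P}=xD_P$.
\item The closed families contained in $d_P$ are the $v_Q$ and the $d_Q$ with $Q\subseteq P$. They form a chain, since $v_Q\subseteq d_Q\subsetneq v_{Q'}$ for $Q\subsetneq Q'$.
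\item If $(N:N)=D_Q$, then $\gen{N}=d_Q$ if $N$ is a multiple of $QD_Q$, and $\gen{N}=v_Q$ otherwise.
\end{itemize}
Let $\TT(D):=\{v_P,d_P\mid P\in\Spec(D)\}$. This is a tree, in the sense that the elements below a given one form a chain. Its maximal elements are the $d_M$ with $M\in\Max(D)$, and every chain lies below one of them. We call the elements $d_P$ \emph{spectral}.

A subset of $\TT(D)$, or of $\Spec(D)$, is \emph{small} if it is a finite union of chains, that is, if it is contained in finitely many branches. If $D$ is semilocal, every subset is small.

\subsection{Branching points}\label{sect:branch}
The tree $\hiSpec(D)$ of \cite{Spirito} consists of $(0)$ and of the infima in $\Spec(D)$ of the nonempty sets of maximal ideals. Put $\Lambda=\Lambda(D):=\hiSpec(D)\setminus\{(0)\}$.

Suppose that $\Max(D)$ is a Noetherian space. An element of $\Lambda$ is determined by the maximal ideals containing it, so $\Lambda$ has the ascending chain condition. In particular, for $P\in\Lambda$ there is a largest $P^-\in\hiSpec(D)$ properly contained in $P$. As in \cite{Spirito}, we set $Z(P):=D_P/P^-D_P$. Each nonzero prime $Q$ satisfies $P^-\subsetneq Q\subseteq P$ for exactly one $P\in\Lambda$, namely the infimum of the maximal ideals containing $Q$.

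Consequently, $\TT(D)\setminus\{d_{(0)}\}$ is obtained from $\Lambda$ by replacing each $P$ with the chain
\[
\TT_P:=\{t\in\TT(D)\mid d_{P^-}\subsetneq t\subseteq d_P\},
\]
which is dual to $\FStar(Z(P))$ by Section \ref{sect:val}. The $d_P$ with $P\in\hiSpec(D)$ are the root of $\TT(D)$ and the infima of sets of maximal elements. Therefore, \emph{an isomorphism $\TT(D_1)\to\TT(D_2)$ is the same as an isomorphism $\nu:\hiSpec(D_1)\to\hiSpec(D_2)$ together with isomorphisms $\FStar(Z(P))\to\FStar(Z(\nu(P)))$ for all $P\in\Lambda(D_1)$.} These are the data of \cite[Theorem 4.3]{Spirito}.

We shall also use that, when $\Max(D)$ is Noetherian, every ideal $A$ has finitely many minimal primes. Indeed, the irreducible components of $V(A)\cap\Max(D)$ have the form $V(P_i)\cap\Max(D)$ for finitely many primes $P_i\supseteq A$. A minimal prime of $A$ is comparable with some $P_i$, hence contained in it, and each $P_i$ contains only one minimal prime of $A$.

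\section{What the semistar operations determine}
In this section the Pr\"ufer domains are arbitrary. We first identify $\TT(D)$ inside $\LL(D)$.

\begin{prop}\label{prop:prime}
A closed family $c$ belongs to $\TT(D)$ if and only if, for all $a,b\in\LL(D)$, the inclusion $c\subseteq a\vee b$ implies $c\subseteq a$ or $c\subseteq b$. Hence every isomorphism $\LL(D_1)\to\LL(D_2)$ restricts to an isomorphism $\TT(D_1)\to\TT(D_2)$.
\end{prop}
\begin{proof}
Let $c\subseteq d_P$ and $c\subseteq a\vee b$. If $I\in c$, then $I=I^a\cap I^b$, and so $I=(I^a)_P\cap(I^b)_P$. Since $\F(D_P)$ is a chain, $I\in a$ or $I\in b$. Thus $c$ is the union of $c\cap a$ and $c\cap b$. These closed families are comparable, so one of them is $c$.

Conversely, let $c$ have the stated property, and let $0\neq x\in K$. Localizing at the maximal ideals, we see that $I=ID[x]\cap ID[x^{-1}]$ for every module $I$. Hence $c\subseteq\F(D[x])\vee\F(D[x^{-1}])$, and so $x$ or $x^{-1}$ belongs to the ring $\bigcap_{I\in c}(I:I)$. This ring is therefore a valuation overring $D_P$, and $c\subseteq d_P$.
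\end{proof}

\begin{cor}\label{cor:converse}
Suppose that $\SStar(D_1)\simeq\SStar(D_2)$. Then $|\Max(D_1)|=|\Max(D_2)|$. If $D_1$ is semilocal, then so is $D_2$, and there is an isomorphism $\nu:\hiSpec(D_1)\to\hiSpec(D_2)$ with $\FStar(Z(P))\simeq\FStar(Z(\nu(P)))$ for all $P\in\Lambda(D_1)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:prime} and Sections \ref{sect:val} and \ref{sect:branch}.
\end{proof}

For Dedekind domains, the first assertion gives a positive answer to the first question of \cite[Problem 4.7]{Elliott}.

The order of $\TT(D)$ does not tell which elements are spectral: valuation domains with value groups $\Q$ and $\Z\times\Z$ both give a chain of three elements. To get more information, we look at $\LL(D)$ from a fixed maximal ideal $M$. Put
\[
\XX_M:=\{I\in\F(D)\mid I\cap D=M\},\qquad S_M(c):=\{I\in\XX_M\mid 1\notin I^c\}.
\]
Every $I\in\XX_M$ satisfies $I_M=MD_M$. We preorder $\XX_M$ by setting $I\preceq J$ if $sI\subseteq J$ for some $s\in D\setminus M$, and we put $[J]:=\{I\in\XX_M\mid I\preceq J\}$. The module $M$ is a least element and $MD_M$ is a greatest element. For $U\subseteq\TT(D)$, we write
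\[
I\preceq_U J\iff\text{there is $s\in D\setminus M$ such that $sI\subseteq J^t$ for all $t\in U$}.
\]

\begin{prop}\label{prop:germs}
Let $\Phi:\LL(D_1)\to\LL(D_2)$ be an isomorphism, let $M\in\Max(D_1)$, and let $\Phi(d_M)=d_{M'}$. Then $S_M(c)\mapsto S_{M'}(\Phi(c))$ is a well-defined isomorphism between the lattices of all down-sets of $\XX_M$ and of $\XX_{M'}$. Write $I\leftrightarrow I'$ if it sends $[I]$ to $[I']$. Then $\leftrightarrow$ is a correspondence and, for $I\leftrightarrow I'$ and $J\leftrightarrow J'$:
\begin{enumerate}[(a)]
\item $I\preceq J$ if and only if $I'\preceq J'$;
\item for $c\in\LL(D_1)$, we have $[I]=[E]$ for some $E\in c\cap\XX_M$ if and only if $[I']=[E']$ for some $E'\in\Phi(c)\cap\XX_{M'}$;
\item for $U\subseteq\TT(D_1)$, we have $I\preceq_UJ$ if and only if $I'\preceq_{\Phi(U)}J'$.
\end{enumerate}
\end{prop}
\begin{proof}
We first work in a single domain $D$. If $J\in S_M(c)$, then $J^c\cap D=M$; so if $sI\subseteq J$ with $s\in D\setminus M$, then $1\notin I^c$. Thus $S_M(c)$ is a down-set. Clearly $S_M$ turns joins into unions. If $J$ and $xJ$ both belong to $\XX_M$, then $x$ is a unit of $D_M$; it follows that $S_M(\gen{J})=[J]$ for $J\in\XX_M$. Hence every down-set has the form $S_M(c)$.

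Let $w$ be the join of $\TT(D)\setminus\{d_M\}$. We claim that
\begin{equation}\label{eq:w}
S_M(a)\subseteq S_M(b)\iff a\subseteq w\vee b.
\end{equation}
If $J\in\XX_M$ is a $D_P$-module, then so is $J_M=MD_M$, and thus $P=M$, $J=MD_M$ and $\gen{J}=d_M$. Therefore $S_M(w)=\emptyset$, which proves the implication from right to left.

For the other one, let $I\in a\setminus(w\vee b)$, take $y\in(I^w\cap I^b)\setminus I$, and put $A:=(I:_Dy)$. Since $y\in I_P$ for all primes $P\neq M$, the ideal $A$ is $M$-primary. If $M$ is idempotent, then $y\in I^{v_M}$, so $My\subseteq I_M$ and $A=M$. Otherwise $A=M^k$ for some $k\geq1$, and after multiplying $y$ by an element of $M^{k-1}\setminus M^k$ we again have $A=M$. Then $y^{-1}I\in S_M(a)\setminus S_M(b)$, and \eqref{eq:w} follows.

By Proposition \ref{prop:prime}, $\Phi$ preserves the right-hand side of \eqref{eq:w}. This gives the isomorphism between the lattices of down-sets. The sets $[I]$ are the down-sets that are not unions of strictly smaller ones, so $\leftrightarrow$ is a correspondence satisfying (a).

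The first condition in (b) holds if and only if $S_M(a)=[I]$ for some closed family $a\subseteq c$: take $a=\gen{E}$ in one direction and $E=I^a$ in the other. This proves (b).

Finally, let $c:=d_M\vee\bigvee U$. Then $J^c=MD_M\cap\bigcap_{t\in U}J^t$ belongs to $\XX_M$, and $I\preceq_UJ$ means that $I\preceq J^c$. This holds if and only if $I\preceq E$ for all $E\in c\cap\XX_M$ with $J\preceq E$. So (c) follows from (a) and (b).
\end{proof}

\begin{defin}
An isomorphism $\nu:\TT(D_1)\to\TT(D_2)$ is \emph{almost spectral} if the set of those $t$ such that exactly one of $t$ and $\nu(t)$ is spectral is small.
\end{defin}

\begin{teor}\label{teor:necessary}
Let $D_1,D_2$ be any Pr\"ufer domains. The restriction to $\TT(D_1)$ of an isomorphism $\Phi:\LL(D_1)\to\LL(D_2)$ is almost spectral.
\end{teor}
\begin{proof}
We first note that a set $X\subseteq\TT(D_1)$ that is not small contains an infinite antichain. Choose inductively $x_n\in X$ and a maximal chain $C_n$ of $X$ through $x_n$, with $x_n\notin C_1\cup\dots\cup C_{n-1}$. No term lies below an earlier one, so by Ramsey's theorem we may suppose that the $x_n$ either form an antichain or increase. In the second case, take $y_n\in C_n$ incomparable with $x_{n+1}$. Then $y_n$ lies above $x_n$, and the $y_n$ form an antichain.

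Suppose now that the theorem fails. Exchanging the domains if necessary, we find idempotent primes $P_n\neq(0)$ of $D_1$ and pairwise incomparable primes $Q_n$ of $D_2$ ($n\in\N$) with $\Phi(v_{P_n})=d_{Q_n}$. Then $t_n:=\Phi(d_{P_n})$ is $v_{R_n}$ or $d_{R_n}$ for some prime $R_n\supsetneq Q_n$. The $R_n$ are pairwise incomparable, hence pairwise comaximal.

Write $1=a+b$ with $a\in R_1$ and $b\in R_2$; one of $a$ and $b$ lies outside infinitely many $R_n$. Iterating this and passing to a subsequence, we may suppose that there are $a_n\in R_n$ with $a_n\notin R_m$ for $m>n$. Fix a nonprincipal ultrafilter $\UU$ on $\N$, and a maximal ideal $M'$ containing the prime ideal
\[
R_\UU:=\{x\in D_2\mid\{n\mid x\in R_n\}\in\UU\}.
\]
At most one $R_n$ is contained in $M'$, and we discard it. Define $M$ by $\Phi(d_M)=d_{M'}$. Given a sequence $(u_n)$ in one of the two trees, call two members $I,J$ of $\XX_M$ (or of $\XX_{M'}$) \emph{equivalent along $(u_n)$} if $I\preceq_UJ$ and $J\preceq_UI$, where $U=\{u_n\mid n\in A\}$ for some $A\in\UU$.

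Choose a finitely generated ideal $B_n\subseteq R_n$ that contains $a_n$ and is not contained in $Q_n$, in $M'$, or in any $R_m$ with $m<n$. For $k=1,2,3$, put $I'_k:=M'\sum_nB_n^{-k}$. Then $I'_k\in\XX_{M'}$, and
\[
(I'_k)^{d_{Q_n}}=(D_2)_{Q_n},\qquad (I'_k)^{t_n}=B_n^{-k}(D_2)_{R_n}.
\]
So these three modules are equivalent along $(d_{Q_n})$. No two of them are equivalent along $(t_n)$: if $k<l$, $s\in D_2$ and $sI'_l\subseteq(I'_k)^{t_n}$ for all $n$ in a member of $\UU$, then $s\in R_\UU\subseteq M'$.

By Proposition \ref{prop:germs}(c), there are $I_1,I_2,I_3\in\XX_M$ that are equivalent along $(v_{P_n})$, while no two of them are equivalent along $(d_{P_n})$. We show that this is impossible.

Suppose that some $s\in D_1\setminus M$ lies in $P_n$ for all $n$ in a member of $\UU$. For these $n$ and every module $J$, we have $sJ^{v_{P_n}}\subseteq J_{P_n}$. Thus equivalence along $(v_{P_n})$ implies equivalence along $(d_{P_n})$, a contradiction.

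If there is no such $s$, then $I_1,I_2,I_3$ have the same $v_{P_n}$-closure for all $n$ in a member of $\UU$. At most two members of $d_{P_n}$ have a given $v_{P_n}$-closure. Hence two of the $I_k$ have the same localization at $P_n$ for all $n$ in a member of $\UU$, which is again a contradiction.
\end{proof}

\section{The profile of a module}
Throughout this section $\Max(D)$ is Noetherian. Our aim is to describe the relation $I\in\gen{\JJ}$ through the order of the value groups, without using their addition. For $Q\in\hiSpec(D)$, let $\dn Q:=\{R\in\Lambda\mid R\subseteq Q\}$. For $F\subseteq\Lambda$, let $\up F$ be the set of elements of $\Lambda$ that contain a member of $F$.

Let $G$ be the group of invertible fractional ideals of $D$; we say that $g\in G$ is \emph{trivial} at $Q$ if $g_Q=D_Q$. For $P\in\Lambda$, let $\Gamma_P$ be the group of the modules $xD_P$ with $x$ a unit of $D_{P^-}$, ordered by inclusion and written additively. It is isomorphic to the value group of $Z(P)$. Let $H(P)$ be the group of the $g\in G$ that are trivial at $P^-$ and at all maximal ideals not containing $P$. Such a $g$ is trivial at each $R\in\Lambda$ not containing $P$.

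We begin by introducing coordinates on $G$, in the spirit of the Hahn-type embedding of \cite{CHH}.

\begin{lemma}\label{lemma:coord}
For $P\in\Lambda$ and $a\in\Gamma_P$, there is $s_P(a)\in H(P)$ with $s_P(a)_P=a$. Fix these elements, with $s_P(0)=D$. Then each $g\in G$ can be written uniquely as
\[
g=\prod_{P\in\Lambda}s_P(g(P)),
\]
where $g(P)\in\Gamma_P$ is zero for almost all $P$. For $R\in\Lambda$, we have $g_R=h_R$ if the coordinates of $g$ and $h$ agree on $\dn R$, and $g_R\subsetneq h_R$ if $g(P)<h(P)$ at the least $P\in\dn R$ where they differ.
\end{lemma}
\begin{proof}
We have $g=(g\cap D)(g^{-1}\cap D)^{-1}$, and the two ideals in parentheses are comaximal. Each has finitely many minimal primes, so it is a finite product of pairwise comaximal invertible ideals with prime radical. If such a factor has radical $Q$ and $P^-\subsetneq Q\subseteq P$, then it belongs to $H(P)$. Thus $g=g_1\cdots g_k$, where $g_i\in H(P_i)$ is nontrivial at $P_i$ and the $P_i$ are pairwise incomparable. If $g=xD$ and $xD_P=a\in\Gamma_P\setminus\{0\}$, then one of the $P_i$ is $P$, and the corresponding factor can be taken as $s_P(a)$.

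We show by Noetherian induction on $P$ that each $g\in H(P)$ has an expansion involving only elements of $\up\{P\}$. The ideal $g\,s_P(g_P)^{-1}$ lies in $H(P)$ and is trivial at $P$, so in its factorization all the $P_i$ properly contain $P$. The factors have expansions involving the disjoint sets $\up\{P_i\}$, and we multiply them. In the same way we get an expansion of any $g\in G$.

Only the factors indexed by $\dn R$ can be nontrivial at $R$. So, if $P$ is the least element of $\dn R$ where two expansions differ, then $(gh^{-1})_P=g(P)-h(P)$. If this is negative, then $g_P\subsetneq h_P$, and hence $g_R\subsetneq h_R$. This proves the last assertion, and with it the uniqueness.
\end{proof}

Coordinates need not be additive, but they do add for two ideals whose nonzero coordinates lie in disjoint sets.

The \emph{support} of a module $I$ is $\supp(I):=\{P\in\Lambda\mid I_P\neq I_{P^-}\}$, and its maximal elements are the \emph{ends} of $I$. The support does not change when $I$ is multiplied by an element of $G$. If $x\in I_{P^-}\setminus I_P$, then $I_P\subseteq xD_P$, and so $I_{P^-}=xD_{P^-}$. It follows that $\supp(I)$ is a down-set, and that $I_R$ is principal over $D_R$ whenever $R\in\supp(I)$ is not an end.

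For $R\in\Lambda$, we have
\begin{equation}\label{eq:R0}
I_R=I_{R_0},\quad\text{where $R_0$ is the largest element of $(\supp(I)\cap\dn R)\cup\{(0)\}$.}
\end{equation}
Indeed, let $(I_R:I_R)=D_Q$. If $Q=(0)$, then $I_R=K$ and $R_0=(0)$. Otherwise $R_0$ is the element of $\Lambda$ with $R_0^-\subsetneq Q\subseteq R_0$, and $I_R=I_{R_0}=I_Q$. In particular, $I$ is the intersection of its localizations at its ends, and $I_M=I_P$ if $P$ is an end and $M\supseteq P$.

A \emph{segment} is a nonempty down-set of $\Gamma_P$; we denote the segment $\Gamma_P$ itself by $\infty$. Let $\widehat\Gamma_P$ be the disjoint union of $\Gamma_P$ and the set of its segments. It is a chain: segments are ordered by inclusion, and an element $a$ is smaller than a segment $S$ if $a\in S$, and larger otherwise. Define $f_I(P)\in\widehat\Gamma_P$ as follows:
\begin{itemize}
\item if $P\notin\supp(I)$, then $f_I(P):=\infty$;
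\item if $P\in\supp(I)$ is not an end, then $f_I(P):=g(P)$ for any $g\in G$ with $g_P=I_P$;
\item if $P$ is an end, then $f_I(P)$ is the proper segment $\{g(P)\mid g\in G,\ g_P\subseteq I_P,\ g_{P^-}=I_{P^-}\}$.
\end{itemize}
We call $f_I$ the \emph{profile} of $I$.

Such functions are compared lexicographically. We write $f\sqsubseteq f'$ \emph{on} $Y\subseteq\Lambda$ if, for each $R\in Y$ with $f(R)>f'(R)$, there is $R'\in Y$ with $R'\subsetneq R$ and $f(R')<f'(R')$. When $Y$ is not mentioned, it is $\Lambda$. In this notation, $g\in G$ stands for its coordinate function. By Lemma \ref{lemma:coord} and \eqref{eq:R0},
\begin{equation}\label{eq:member}
g_R\subseteq I_R\iff g\sqsubseteq f_I\text{ on }\dn R,\qquad\text{and so}\qquad g\subseteq I\iff g\sqsubseteq f_I.
\end{equation}

\begin{prop}\label{prop:profile}
\leavevmode
\begin{enumerate}[(a)]
\item $I\subseteq J$ if and only if $f_I\sqsubseteq f_J$.
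\item Let $Y\subseteq\Lambda$ be a down-set. Let $f$ be a function whose values are $\infty$ outside $Y$, proper segments at the maximal elements of $Y$, and group elements on the rest of $Y$. Then $f$ is the profile of a module if and only if, for each maximal $P\in Y$, there is $g\in G$ with $g\sqsubseteq f$ and $g=f$ on $\dn P^-$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) It suffices to show, for an end $P$ of $J$, that $I_P\subseteq J_P$ if and only if $f_I\sqsubseteq f_J$ on $\dn P$. Write $I_P=I_{P_0}$ as in \eqref{eq:R0}. Suppose first that the profiles agree on $\dn P_0$. If $P_0=P$, both conditions hold. If not, both fail, because $I_P=J_{P_0}\supsetneq J_P$ and $f_I=\infty>f_J$ on $\dn P\setminus\dn P_0$.

Otherwise, since both profiles vanish at almost all elements of $\dn P_0$, there is a least $R\in\dn P_0$ where they differ. If $f_I(R)<f_J(R)$, both conditions hold, by \eqref{eq:member}. If $f_I(R)>f_J(R)$, then either $I_R\supsetneq J_R$, or $f_J(R)$ is the maximum of the segment $f_I(R)$. In the latter case $R$ is an end of $I$ but not of $J$, and $I_P=I_R=J_R\supsetneq J_P$. In either case, both conditions fail.

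(b) If $f=f_I$, take $g=xD$, where $x\in I$ generates $I_{P^-}$. Conversely, for $P$ maximal in $Y$, let $N^P$ be the $D_P$-module whose nonzero elements are the $x$ with $xD\sqsubseteq f$ on $\dn P$, and put $I:=\bigcap_PN^P$. Then $g\subseteq I$ if and only if $g\sqsubseteq f$. For the $g$ provided by the hypothesis, this remains true when $g(P)$ is replaced by any element of $f(P)$. Hence $I\neq(0)$, $I_P=N^P$, and $Y\subseteq\supp(I)$. If $R\notin Y$, the condition $g\subseteq I$ does not involve $g(R)$, and so $R\notin\supp(I)$. Thus $\supp(I)=Y$ and $f_I=f$.
\end{proof}

The \emph{type} of a proper segment $S$ of $\Gamma_P$ is the closed family generated by the $D_P$-module $\bigcup_{a\in S}a$. By Section \ref{sect:val}, the types of the proper segments are exactly the elements of $\TT_P$. For an end $P$ of $I$, put $\tau_P(I):=\gen{I_P}$, which is the type of $f_I(P)$. For the other $P\in\supp(I)$, put $\tau_P(I):=d_P$. Finally, for $P\in\supp(I)$, write $I\lhd_PJ$ if $P\in\supp(J)$ and there is $g\in G$ with $I\subseteq gJ$ and $I_{P^-}=(gJ)_{P^-}$.

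\begin{prop}\label{prop:closure}
Let $\JJ\subseteq\F(D)$. A module $I$ belongs to $\gen{\JJ}$ if and only if, for every end $P$ of $I$,
\[
\tau_P(I)\subseteq\bigvee\{\tau_P(J)\mid J\in\JJ,\ I\lhd_PJ\}.
\]
\end{prop}
\begin{proof}
We may suppose that $\JJ$ is closed under multiplication by $G$. Let $I\in\gen{\JJ}$, let $P$ be an end of $I$, and fix $g\subseteq I$ with $g_{P^-}=I_{P^-}$. Given $x\in I_{P^-}\setminus I_P$, choose $a\in\Gamma_P$ such that $h:=g\,s_P(a)$ satisfies $h_P=xD_P$. There are $J\in\JJ$ containing $I$ and a maximal ideal $M$ such that $J_M\subsetneq h_M$, and $M$ must contain $P$. Then $J_{P^-}=I_{P^-}\neq J_M$, so $P\in\supp(J)$ by \eqref{eq:R0}, and $I\lhd_PJ$.

If, for some $x$, the prime $P$ is not an end of $J$, then $\tau_P(J)=d_P$ and we are done. Otherwise, for each $x$ we have $x\notin J_M=J_P\subseteq I_{P^-}$. Then $I_P$ is the intersection of these modules $J_P$, and the required inclusion follows.

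For the converse, let $E:=I^{\gen{\JJ}}$. It is enough to show that $E\subseteq(I_P)^{\tau_P(J)}$ whenever $P$ is an end of $I$, $J\in\JJ$ and $I\lhd_PJ$. Indeed, the hypothesis then gives $E\subseteq I_P$ for every end $P$, so that $E=I$. We may suppose that $I\subseteq J$ and $I_{P^-}=J_{P^-}$; in particular, $E\subseteq J$.

Suppose that $P$ is an end of $J$. We must show that $I_P\subseteq xJ_P$ implies $E\subseteq xJ_P$, which is clear if $J_P\subseteq xJ_P$. Otherwise $I_P\subseteq xJ_P\subseteq J_P$, so $x$ is a unit of $D_{P^-}$ and $a:=xD_P\in\Gamma_P$. The localization of $s_P(a)J$ at a maximal ideal $M$ is $xJ_P$ if $M\supseteq P$, and is $J_M$ otherwise. Hence $I\subseteq s_P(a)J$, and $E\subseteq s_P(a)J\subseteq xJ_P$.

Suppose instead that $J$ has an end $P'\supsetneq P$. We must show that no $x\in I_{P^-}\setminus I_P$ belongs to $E$. Take $y\in J_P\setminus J_{P'}$. Then $J_P=yD_P$, and $x/y$ is a unit of $D_{P^-}$. Let $h\in G$ have the coordinates of $(x/y)D$ on $\up\{P\}$, and zero coordinates elsewhere. Then $h\in H(P)$, and $h_R=(x/y)D_R$ for $R\in\up\{P\}$. For a maximal ideal $M\supseteq P$ we have $J_M\supseteq yPD_P$, and so $(hJ)_M\supseteq xPD_P\supseteq I$. Thus $I\subseteq hJ$, and $E\subseteq hJ\subseteq(x/y)J_{P'}$. The last module does not contain $x$.
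\end{proof}

It remains to express $\lhd_P$ in terms of profiles. This is the case $Q=P^-$ of the next lemma.

\begin{lemma}\label{lemma:translate}
Let $I,J\in\F(D)$. Let $Q$ be either $(0)$ or an element of $\supp(I)\cap\supp(J)$ that is an end of neither module. The following are equivalent:
\begin{enumerate}[(i)]
\item there is $g\in G$ with $I\subseteq gJ$ and $I_Q=(gJ)_Q$;
\item there is a finite $F\subseteq\supp(I)\setminus\dn Q$ such that $f_I\sqsubseteq f_J$ on $\Lambda\setminus(\dn Q\cup\up F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $I$ by the element of $G$ whose coordinates are $f_I$ on $\dn Q$ and zero elsewhere. Since coordinates with disjoint supports add, the profile becomes zero on $\dn Q$ and is unchanged elsewhere. Do the same for $J$. Now (i) says that $I\subseteq gJ$ for some $g$ whose coordinates vanish on $\dn Q$, and the comparison in (ii) can be made on $\Lambda\setminus\up F$. Note also that $f_{gJ}(R)=f_J(R)$ whenever $g$ is trivial at $R$.

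Given $g$ as in (i), put $F:=\{R\in\supp(I)\mid g(R)\neq0\}$, and let $R\notin\up F$. If $R\in\supp(I)$, then $g$ is trivial at $R$, so $f_{gJ}(R)=f_J(R)$. If not, then $f_I(R)=\infty$, and $f_{gJ}(R)=\infty$ if and only if $f_J(R)=\infty$. So, on the down-set $\Lambda\setminus\up F$, the function $f_I$ compares pointwise with $f_J$ as it does with $f_{gJ}$. Now (ii) follows from Proposition \ref{prop:profile}(a).

Given $F$ as in (ii), we may suppose that it is an antichain. For $R\in F$, since $f_I(R)\neq\infty$, there is $a_R\in\Gamma_R$ with $f_I(R)<a_R+f_J(R)$. Let $g:=\prod_{R\in F}s_R(a_R)$. Then $f_{gJ}=f_J$ outside $\up F$, and $f_{gJ}(R)=a_R+f_J(R)$ for $R\in F$. Hence $f_I\sqsubseteq f_{gJ}$, that is, $I\subseteq gJ$.
\end{proof}

\section{Domains with Noetherian maximal spectrum}
Let $D_1$ and $D_2$ have Noetherian maximal spectrum, and let $\nu:\TT(D_1)\to\TT(D_2)$ be an isomorphism. We use $\nu$ to identify $\Lambda(D_1)$ and $\Lambda(D_2)$ with a single poset $\Lambda$, and we write $\Gamma_P$ and $\Gamma'_P$ for the groups attached to $D_1$ and $D_2$. Two modules $I\in\F(D_1)$ and $I'\in\F(D_2)$ have the \emph{same shape} if their supports coincide and $\nu(\tau_P(I))=\tau_P(I')$ for every $P$ in the support. Two pairs of elements of chains \emph{compare alike} if the same one of $<$, $=$, $>$ holds for both.

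\begin{prop}\label{prop:transfer}
Let $\sim$ be a correspondence between $\F(D_1)$ and $\F(D_2)$ such that:
\begin{enumerate}
\item related modules have the same shape;
\item if $I\sim I'$ and $J\sim J'$, then $(f_I(R),f_J(R))$ and $(f_{I'}(R),f_{J'}(R))$ compare alike for almost all $R\in\Lambda$.
\end{enumerate}
Then Lemma \ref{lemma:corr} applies to $\sim$, and the resulting isomorphism extends $\nu$.
\end{prop}
\begin{proof}
By (1), the exceptional $R$ in (2) belong to $\supp(I)$. Condition (ii) of Lemma \ref{lemma:translate} persists when $F$ is enlarged, so we can add to $F$ the exceptional elements outside $\dn Q$. Therefore $I\lhd_PJ$ if and only if $I'\lhd_PJ'$, and Proposition \ref{prop:closure} gives the hypothesis of Lemma \ref{lemma:corr}.

A module $I\neq K$ belongs to $t\in\TT(D_1)$ if and only if it has a single end $P$ and $\tau_P(I)\subseteq t$. The same holds for $D_2$, so by (1) the isomorphism sends $t$ to $\nu(t)$.
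\end{proof}

Countability is used only through the following variant of Cantor's back-and-forth argument.

\begin{lemma}\label{lemma:cantor}
Let $\Gamma,\Gamma'$ be countable totally ordered abelian groups, and let $\Delta\mapsto\Delta'$ be an isomorphism between their chains of convex subgroups. Suppose that, for consecutive convex subgroups $\Delta\subsetneq\Delta_+$, the quotient $\Delta_+/\Delta$ is cyclic if and only if $\Delta'_+/\Delta'$ is. Then there is an order-preserving bijection $\varphi:\Gamma\to\Gamma'$ with $\varphi(0)=0$ such that, for every $\Delta$, we have $a-b\in\Delta$ if and only if $\varphi(a)-\varphi(b)\in\Delta'$.
\end{lemma}
\begin{proof}
The \emph{level} of $x\neq0$ is the pair of consecutive convex subgroups with $x\in\Delta_+\setminus\Delta$. The quotient $\Delta_+/\Delta$ is either $\Z$ or densely ordered. Consider the injective maps $\varphi$, defined on a finite set $A\ni0$ and with $\varphi(0)=0$, that preserve the sign and the level of each nonzero difference, as well as its class in $\Z$ when the quotient is cyclic. By countability and symmetry, it suffices to extend such a map to any $c\notin A$.

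Choose $a\in A$ such that the level $(\Delta,\Delta_+)$ of $c-a$ is least, and let $A_0:=A\cap(a+\Delta_+)$. For $b\in A_0$, send the class of $b-a$ to the class of $\varphi(b)-\varphi(a)$. This is a finite partial order isomorphism from $\Delta_+/\Delta$ to $\Delta'_+/\Delta'$, and it is a restriction of the identity in the cyclic case. By the choice of $a$, its domain does not contain the class of $c-a$. Extend it to this class, by the identity or by density, and choose $\varphi(c)$ so that $\varphi(c)-\varphi(a)$ lies in the resulting class. The required conditions on $c-b$ hold by construction for $b\in A_0$. They hold for $b\in A\setminus A_0$ because $c\equiv a$ modulo $\Delta_+$ and $\varphi(c)\equiv\varphi(a)$ modulo $\Delta'_+$.
\end{proof}

\begin{teor}\label{teor:main}
Let $D_1,D_2$ be Pr\"ufer domains with Noetherian maximal spectrum. Suppose that, in each of them, the value group of $Z(P)$ is countable for all $P$ outside a small set. Then an isomorphism $\TT(D_1)\to\TT(D_2)$ extends to an isomorphism $\LL(D_1)\to\LL(D_2)$ if and only if it is almost spectral.

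In particular, $\SStar(D_1)\simeq\SStar(D_2)$ if and only if there is an order isomorphism $\nu:\hiSpec(D_1)\to\hiSpec(D_2)$ such that:
\begin{enumerate}
\item $\FStar(Z(P))\simeq\FStar(Z(\nu(P)))$ for every $P\in\Lambda(D_1)$;
\item for every $P\in\Lambda(D_1)$ outside a small set, there is an order isomorphism $\Spec(Z(P))\to\Spec(Z(\nu(P)))$ under which the idempotent primes correspond.
\end{enumerate}
\end{teor}
\begin{proof}
A nonzero prime $Q$ is idempotent if and only if $d_Q$ has a non-spectral immediate predecessor in the tree, which is then $v_Q$. So the isomorphisms in (2) are the same as the isomorphisms $\TT_P\to\TT_{\nu(P)}$ under which the spectral elements correspond. By Section \ref{sect:branch} and Proposition \ref{prop:prime}, the second assertion thus follows from the first. In the first, necessity is Theorem \ref{teor:necessary}.

Let $\nu:\TT(D_1)\to\TT(D_2)$ be almost spectral. There is a set $\Xi=\dn M_1\cup\dots\cup\dn M_k\subseteq\Lambda$ such that, for $P\notin\Xi$, the groups $\Gamma_P$ and $\Gamma'_P$ are countable, and $\nu$ acts on $\TT_P$ by $d_Q\mapsto d_{Q'}$ and $v_Q\mapsto v_{Q'}$, where $Q\mapsto Q'$ is an isomorphism as in (2).

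Fix $P\notin\Xi$. The convex subgroups of $\Gamma_P$ are the groups $\Delta_Q:=\{xD_P\mid xD_Q=D_Q\}$ with $P^-\subseteq Q\subseteq P$ (here $D=D_1$). If $\Delta_Q$ has an immediate successor, the quotient is cyclic exactly when $Q$ is not idempotent. So Lemma \ref{lemma:cantor} gives a bijection $\varphi_P:\Gamma_P\to\Gamma'_P$, which extends to an order isomorphism $\widehat\Gamma_P\to\widehat\Gamma'_P$.

Given a proper segment $S$, let $\Delta_Q$ be the largest convex subgroup such that $S$ is a union of its cosets. By Section \ref{sect:val}, the type of $S$ is $d_Q$ if the complement of $S$ has a least $\Delta_Q$-coset, and is $v_Q$ otherwise. Hence $\varphi_P$ sends segments of type $t$ to segments of type $\nu(t)$.

Define $I\sim I'$ if $I$ and $I'$ have the same shape and $f_{I'}(P)=\varphi_P(f_I(P))$ for all $P\notin\Xi$. At almost all $R\in\Xi$, the profile of a module is $0$ if $R$ lies in its support, and $\infty$ if it does not. Therefore $\sim$ satisfies conditions (1) and (2) of Proposition \ref{prop:transfer}, and it remains to show that it is a correspondence.

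Let $I\in\F(D_1)$. Put $f'(R):=\varphi_R(f_I(R))$ for $R\notin\Xi$. For $R\in\Xi$, let $f'(R)$ be $\infty$ if $R\notin\supp(I)$, a segment of type $\nu(\tau_R(I))$ if $R$ is an end of $I$, and $0$ otherwise. We check the condition of Proposition \ref{prop:profile}(b) for $f'$.

Let $P$ be an end of $I$, and take $g\sqsubseteq f_I$ with $g=f_I$ on $\dn P^-$. Put $g'(R):=\varphi_R(g(R))$ for $R\notin\Xi$. For $R\in\Xi$, choose $g'(R)\in\Gamma'_R$ so that $(g'(R),f'(R))$ and $(g(R),f_I(R))$ compare alike, taking $g'(R)=0$ whenever possible. Then $g'(R)=0$ for almost all $R$, so $g'$ is the coordinate function of an invertible ideal of $D_2$. Moreover, $g'\sqsubseteq f'$ and $g'=f'$ on $\dn P^-$.

Thus $f'=f_{I'}$ for a module $I'$, and $I\sim I'$. By symmetry, $\sim$ is a correspondence.
\end{proof}

For semilocal domains, the hypotheses and condition (2) are automatic. For Dedekind domains, the theorem reduces to the equality $|\Max(D_1)|=|\Max(D_2)|$. The isomorphisms between the other sets of operations in \cite[Theorems 4.3 and 5.2]{Spirito} extend as well.

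\begin{cor}
Let $D_1,D_2$ satisfy the hypotheses of Theorem \ref{teor:main}, and let $\nu$ satisfy (1) and (2). Then $\FStar(D_1)\simeq\FStar(D_2)$. If, moreover, the idempotent maximal ideals correspond under $\nu$, then $\SmStar(D_1)\simeq\SmStar(D_2)$ and $\Star(D_1)\simeq\Star(D_2)$.
\end{cor}
\begin{proof}
Keep the notation of the previous proof. The profile of $D_i$ is the segment $\{a\mid a\leq0\}$ at the maximal ideals, and $0$ elsewhere. So, if $I\sim I'$, the pairs $(f_I(R),f_{D_1}(R))$ and $(f_{I'}(R),f_{D_2}(R))$ compare alike outside a finite subset of $\supp(I)$. By Lemma \ref{lemma:translate} with $Q=(0)$, the module $I$ is a fractional ideal if and only if $I'$ is.

Fractional star operations correspond to the closed families $c\neq\{K\}$ whose members other than $K$ are all fractional ideals. This gives the first claim. Under the additional hypothesis we have $D_1\sim D_2$, so the operations that fix the domain also correspond.
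\end{proof}

To build examples, we use the Jaffard--Ohm theorem: every lattice-ordered abelian group is the group of nonzero principal fractional ideals of a B\'ezout domain \cite[Theorem 18.6]{Gilmer}. The domain is constructed inside the quotient field of a group algebra, so it can be taken countable if the group is. For a totally ordered group $\Gamma$, let $D(\Gamma)$ be such a domain for $\bigoplus_{n\geq0}\Gamma$, ordered componentwise. It has finite character, and its maximal ideals $M_0,M_1,\ldots$ have value group $\Gamma$. No two of them contain a common nonzero prime.

\begin{ex}
Order $\Z\times\Z$ lexicographically. The domains $D(\Q)$ and $D(\Z\times\Z)$ satisfy condition (1) of Theorem \ref{teor:main}, since all the chains $\FStar(Z(P))$ have two elements. They do not satisfy (2), so their sets of semistar operations are not isomorphic. Thus the statement of \cite[Theorem 4.3]{Spirito} does not carry over unchanged to domains of finite character.
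\end{ex}

\section{The general case}
We now show that both hypotheses of Theorem \ref{teor:main} are needed.

Let $\non(\mathcal M)$ and $\non(\mathcal N)$ be the least cardinalities of a nonmeager and of a non-null set of reals, and let $\cov(\mathcal N)$ be the least number of null sets that cover $\R$. These cardinals are uncountable. If ZFC is consistent, then it is consistent with each of the following statements: the continuum hypothesis (CH); $\non(\mathcal M)<2^{\aleph_0}$; and $\non(\mathcal N)<\cov(\mathcal N)$. The last two hold in the Cohen and in the random model, respectively \cite[Sections 11.3 and 11.4]{Blass}.

The set-theoretic tools that we use are standard. For the estimates on sequences that agree infinitely often, see \cite{CM}. The next lemma is a form of the saturation argument for reduced products; see \cite{DFV} for the dependence of isomorphisms of reduced products on CH.

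\begin{lemma}\label{lemma:CH}
Assume CH. Let $X_n,Y_n$ ($n\in\N$) be nonempty chains of cardinality at most $2^{\aleph_0}$, possibly endowed with finitely many unary predicates. Suppose that, for each $k$, the second player wins the $k$-round Ehrenfeucht--Fra\"iss\'e game on $(X_n,Y_n)$ for almost all $n$. Then there is a correspondence $\rho$ between $\prod X_n$ and $\prod Y_n$ such that, for all $(x,y),(x',y')\in\rho$, the assignment $x_n\mapsto y_n$, $x'_n\mapsto y'_n$ is a partial isomorphism for almost all $n$.
\end{lemma}
\begin{proof}
Call a relation \emph{good} if, for each finite subset and each $k$, the following holds for almost all $n$: the second player can win $k$ further rounds from the position given by the $n$-th coordinates of that subset. The empty relation is good, and so is the union of a chain of good relations.

Let $\rho$ be good and countable, enumerate it, and let $x\in\prod X_n$. Let $k(n)$ be the largest $k\leq n$ such that the second player can win $k$ further rounds from the position given at $n$ by the first $k$ pairs (or by all of them, if there are fewer). Then $k(n)$ is defined for almost all $n$ and tends to infinity. Let $y_n$ be a winning reply to $x_n$ in this game if $k(n)\geq1$, and let it be arbitrary for the other $n$. Then $\rho\cup\{(x,y)\}$ is good. The same works starting from $y$. Both products have at most $\aleph_1$ elements, so a recursion of length $\omega_1$ gives a good correspondence.
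\end{proof}

We first remove countability. If $\Gamma$ is a dense subgroup of $\R$, then $D(\Gamma)$ is one-dimensional, its maximal ideals are idempotent, and its spectrum is a Noetherian space that does not depend on $\Gamma$.

\begin{teor}\label{teor:uncountable}
The posets $\SStar(D(\Q))$ and $\SStar(D(\R))$ are not isomorphic. If $\Gamma$ is a proper subgroup of $\R$ of cardinality $2^{\aleph_0}$, then $\SStar(D(\Q))$ and $\SStar(D(\Gamma))$ are isomorphic under CH, and are not isomorphic if $\non(\mathcal M)<2^{\aleph_0}$.
\end{teor}
\begin{proof}
Let $\Gamma$ be any dense subgroup of $\R$. In $D(\Gamma)$ we have $\Lambda=\{M_0,M_1,\ldots\}$. A proper segment of $\Gamma$ is either $\{a\mid a\leq r\}$ with $r\in\R$, which has type $v_{M_n}$, or $\{a\mid a<r\}$ with $r\in\Gamma$, which has type $d_{M_n}$. Let $r_n(I):=\sup f_I(M_n)$. By Proposition \ref{prop:profile}(b), the profiles are the sequences of segments almost all of which contain $0$.

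Assume CH, and let $\Gamma\neq\R$. Apply Lemma \ref{lemma:CH} with $X_n=Y_n=[0,\infty)$, using the predicates $\{0\}$ and $\Q_{>0}$ on $X_n$, and $\{0\}$ and $\Gamma_{>0}$ on $Y_n$. Its hypothesis holds because $\Q$, $\Gamma$ and their complements are dense. Let $I\sim I'$ if the two modules have the same shape and there is $(x,y)\in\rho$ with $r_n(I)=x_n$ and $r_n(I')=y_n$ for almost all $M_n$ in the support. This is a correspondence, since $\rho$ preserves the predicates almost everywhere. The way two segments compare is determined by their suprema and types, so Proposition \ref{prop:transfer} gives an isomorphism.

Conversely, let $\Phi:\LL(D(\Q))\to\LL(D(\Gamma))$ be an isomorphism. By Proposition \ref{prop:prime}, after renumbering, $\Phi$ preserves each $d_{M_n}$ and each $v_{M_n}$. We apply Proposition \ref{prop:germs} at $M_0$. A member of $\XX_{M_0}$ is given by an arbitrary sequence of segments containing $0$, indexed by $n\geq1$. For a set $A$ of positive integers, put $v_A:=\{v_{M_n}\mid n\in A\}$ and $d_A:=\{d_{M_n}\mid n\in A\}$.

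Call $I\in\XX_{M_0}$ \emph{bounded} if all $r_n(I)$ are finite. This means that, for each $n\geq1$, the module $I$ is not a greatest element for $\preceq_{d_{\{n\}}}$. For bounded modules, $I\preceq_{v_A}J$ if and only if $r_n(I)\leq r_n(J)$ for almost all $n\in A$; likewise, $I\preceq_{d_A}J$ if and only if $I_{M_n}\subseteq J_{M_n}$ for almost all $n\in A$.

Call a bounded $I$ \emph{open} if $\tau_{M_n}(I)=d_{M_n}$ for almost all $n$. This means that there is a bounded $J$ with $r_n(J)=r_n(I)$ for almost all $n$, such that $J\not\preceq_{d_A}I$ for all infinite $A$. Hence $\leftrightarrow$ preserves boundedness, openness, and the relations ``$r_n(I)\leq r_n(J)$ for almost all $n\in A$''. It also matches the least elements $M_0$, for which all $r_n$ are zero.

In $D(\R)$, if $I$ is bounded and $r_n(I)>0$ for almost all $n$, then there is an open $J$ with $r_n(J)=r_n(I)$ for almost all $n$. In $D(\Q)$ this fails for $r_n(I)=\sqrt2$. Therefore $\Gamma\neq\R$.

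Finally, let $\kappa$ be the least size of a set $\mathcal O$ of open modules such that, for every open $I$, there is $J\in\mathcal O$ with $r_n(I)=r_n(J)$ for infinitely many $n$. By the above, $\kappa$ is the same for the two domains. Give $\Q_{>0}$ the discrete topology. The sequences in $\Q_{>0}$ that agree infinitely often with a given one form a comeager set, so $\kappa\leq\non(\mathcal M)$. If $|\Gamma|=2^{\aleph_0}$, then fewer than $2^{\aleph_0}$ sequences jointly omit some $\gamma\in\Gamma_{>0}$, and the constant sequence $\gamma$ shows that $\kappa\geq2^{\aleph_0}$. So in this case the existence of $\Phi$ forces $\non(\mathcal M)=2^{\aleph_0}$.
\end{proof}

We now keep countability and remove the Noetherian hypothesis. Let $\N=\{1,2,\ldots\}$ and let $e=(e_n)$ be a sequence of positive integers. Consider the lattice-ordered group of the functions $g:\N\cup\{\omega\}\to\Z$ such that $g(n)=g(\omega)e_n$ for almost all $n\in\N$. Let $E(e)$ be a countable B\'ezout domain whose group of principal fractional ideals, ordered by inclusion, is this group.

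The proper prime subgroups are the kernels of the evaluations. Hence the nonzero primes of $E(e)$ are maximal ideals $M_n$, for $n\in\N\cup\{\omega\}$, and every localization at them is a discrete valuation ring: that is, $E(e)$ is almost Dedekind. The sets of indices at which a nonzero element can vanish are the finite subsets of $\N$ and their complements in $\N\cup\{\omega\}$. So the space $\Spec(E(e))$ does not depend on $e$.

\begin{teor}\label{teor:almded}
Let $E_0,E_1,E_2$ be the domains $E(e)$ for $e_n=1$, $e_n=n$ and $e_n=n^2$, respectively. Then $\SStar(E_0)\not\simeq\SStar(E_2)$. The posets $\SStar(E_1)$ and $\SStar(E_2)$ are isomorphic under CH, and are not isomorphic if $\non(\mathcal N)<\cov(\mathcal N)$.
\end{teor}
\begin{proof}
For a module $I$ over $E(e)$ and $n\in\N\cup\{\omega\}$, put $u_I(n):=\sup\{g(n)\mid g\subseteq I\}\in\Z\cup\{\infty\}$. Inclusion of modules is the pointwise order of these functions. A function $u$ arises from a module if and only if, for each integer $k\leq u(\omega)$, we have $ke_n\leq u(n)$ for almost all $n$.

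\emph{The isomorphism under CH.} Say that $(J,k)$ \emph{dominates} $I$ if $I\subseteq gJ$ for some $g$ with $g(\omega)=k$. This means that $u_I(\omega)\leq u_J(\omega)+k$, that $u_I(n)\leq u_J(n)+ke_n$ for almost all $n$, and that $u_J(n)=\infty$ whenever $u_I(n)=\infty$. We claim that $I\in\gen{\JJ}$ if and only if the following hold, where $(J,k)$ ranges over the dominating pairs with $J\in\JJ$:
\begin{enumerate}[(i)]
\item if $n\in\N$ and $u_I(n)<\infty$, then $u_J(n)<\infty$ for some $(J,k)$;
\item if $m:=u_I(\omega)<\infty$ and $(m+1)e_n\leq u_I(n)$ for almost all $n$, then $u_J(\omega)+k=m$ for some $(J,k)$.
\end{enumerate}
Indeed, a single value $g(n)$ with $n\in\N$ can be changed freely. So a principal ideal $h$ lies in $I^{\gen{\JJ}}$ if and only if, for every $(J,k)$, we have $h(\omega)\leq u_J(\omega)+k$, and $h(n)\leq u_I(n)$ for all $n\in\N$ with $u_J(n)<\infty$. Condition (i) says that these inequalities force $h\leq u_I$ on $\N$. Given this, (ii) says that they also force $h(\omega)\leq u_I(\omega)$. The claim follows.

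Two finite chains with at least $2^k$ elements cannot be distinguished in $k$ rounds \cite[Chapter 6]{Rosenstein}. So, under CH, Lemma \ref{lemma:CH} gives a correspondence $\rho$ for $X_n=\{0,\ldots,n-1\}$ and $Y_n=\{0,\ldots,n^2-1\}$. For $I\in\F(E_1)$ and $I'\in\F(E_2)$, let $I\sim I'$ if $u_I(\omega)=u_{I'}(\omega)$ and there are $(x,y)\in\rho$ and $q_n\in\Z\cup\{\infty\}$ such that
\[
u_I(n)=q_nn+x_n,\qquad u_{I'}(n)=q_nn^2+y_n\qquad\text{for all }n\in\N.
\]
The condition $ke_n\leq u(n)$ depends only on $q_n$, so $\sim$ is a correspondence. The condition $u_I(n)\leq u_J(n)+ke_n$ depends only on the quotients and on the order of the remainders. Hence $\sim$ preserves domination, as well as (i) and (ii), and Lemma \ref{lemma:corr} gives the isomorphism.

\emph{Recognizing the fractional ideals.} Let $b\in\LL(E(e))$ consist of $K$ and the nonzero fractional ideals. It contains no $d_M$ with $M$ maximal. We have $I\in\XX_{M_n}$ if and only if $u_I(n)=-1$ and $u_I\geq0$ elsewhere. It follows that $S_{M_n}(b)=[M_n]$ for $n\in\N$.

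On the other hand, the fractional ideals in $\XX_{M_\omega}$ correspond to the set $O(e)$ of the sequences of nonnegative integers bounded by a multiple of $e$. An element outside $M_\omega$ lies in only finitely many $M_n$. So, for these ideals and for $U=\{d_{M_n}\mid n\in A\}$ with $A\subseteq\N$,
\begin{equation}\label{eq:Oe}
I\preceq_UJ\iff u_I(n)\leq u_J(n)\text{ for almost all }n\in A.
\end{equation}
In particular, $S_{M_\omega}(b)\not\subseteq[M_\omega]$.

We claim that $b$ is the largest closed family $c$ that contains no $d_M$ with $M$ maximal, and satisfies $S_M(c)\subseteq[M]$ for all maximal $M$ with at most one exception. Let $c$ be such a family and let $K\neq I\in c$. If $u_I$ were finite at only one index $n$, then $\gen{I}$ would be $d_{M_n}$; so it is finite at two indices at least. If $n\in\N$ and $u_I(n)<\infty$, then a multiple of $I$ lies in $\XX_{M_n}$. If there is only one such $n$, then $u_I(\omega)<\infty$ and a multiple of $I$ lies in $\XX_{M_\omega}$. Thus $I$ has a multiple in $\XX_M$ for two different $M$. For one of them this multiple lies in $[M]$, so $I$ is a fractional ideal. This proves the claim.

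\emph{A cardinal invariant.} Let $\Phi:\LL(E(e))\to\LL(E(e'))$ be an isomorphism. Since $[M]$ is the least nonempty down-set of $\XX_M$, Propositions \ref{prop:prime} and \ref{prop:germs} show that $\Phi$ preserves $b$. Hence it preserves $d_{M_\omega}$ and permutes the other $d_{M_n}$.

Let $\kappa(e)$ be the least size of a subset of $O(e)$ such that each element of $O(e)$ agrees infinitely often with one of its members. By Proposition \ref{prop:germs}(b),(c) and \eqref{eq:Oe}, there is a correspondence between $O(e)$ and $O(e')$ that preserves infinite agreement in both directions. Therefore $\kappa(e)=\kappa(e')$.

For $e_n=1$, the constant sequences give $\kappa(e)\leq\aleph_0$.

For $e_n=n^2$, give $\prod_n\{0,\ldots,n^2\}$ the product of the uniform measures. By the first Borel--Cantelli lemma, the sequences that agree infinitely often with a given one form a null set. Hence $\kappa(e)\geq\cov(\mathcal N)>\aleph_0$.

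For $e_n=n$, the set $O(e)$ is the union of the spaces $\Omega_C:=\prod_n\{0,\ldots,Cn\}$, for $C\in\N$. Each of them, with the product of the uniform measures, has a non-null subset of size $\non(\mathcal N)$. By the second Borel--Cantelli lemma, the sequences in $\Omega_C$ that agree infinitely often with a given element of $\Omega_C$ form a set of measure one, which must meet that subset. Hence $\kappa(e)\leq\non(\mathcal N)$.

Both non-isomorphism statements follow.
\end{proof}

\end{document}
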